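\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1][]{\noindent\textbf{Proof#1.}\ }{\hfill$\Box$\smallskip}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\disc}{\mathop{\mathrm{disc}}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}

\title{The exact order of discrepancy of normal numbers\\ of Levin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We determine the order of the discrepancy of the normal numbers
constructed by Levin, and of their affine variants due to Becher and Carton
and to Hofer and Larcher. It is $(\log N)^2/N$ in every base and for every
choice of the parameters. The lower bound comes from a result on general
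matrices: the rank conditions behind Levin's upper bound already
prevent any improvement of its order.

Fix an integer $b\ge2$ and identify the set of digits $A=\{0,\dots,b-1\}$
with $\Z/b\Z$. The (star) \emph{discrepancy} $D_N(x)$ of a real number
$x\in[0,1)$ is defined by
$$N D_N(x)=\sup_{0\le\ga\le1}
\Bigl|\,\#\{0\le\nu<N:\{b^\nu x\}<\ga\}-\ga N\,\Bigr|\ .$$
The number $x$ is normal in base $b$ if and only if $D_N(x)\to0$.
Korobov \cite{K} asked how fast this convergence can be.
By a theorem of Schmidt \cite{S}, $ND_N(x)$ is never $o(\log N)$.
In the other direction, Levin \cite{L1} constructed in every base a number
with $ND_N(x)=O((\log N)^2)$.

Levin's number is a concatenation of words of the following kind. Write
$e(n)=(e_0,\dots,e_{m-1})\in A^m$ for the column vector of digits of
$n=\sum e_ib^i<b^m$. An $m\times m$ matrix $M$ over $A$ and a vector
$z\in A^m$ define the \emph{affine word}
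$$w(M,z)=B(0)B(1)\cdots B(b^m-1),\qquad B(n)=Me(n)+z\ ,$$
where each \emph{block} $B(n)$ is read as a word of length $m$.
Levin takes $z=0$, lets $m$ run through the powers of $2$, and uses the
matrix whose entries are the numbers
$\bigl(\binom{i+j}{i}\bmod2\bigr)\in\{0,1\}$, $0\le i,j<m$. For example,
$b=m=2$ gives
$$M=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad w(M,0)=00\ 11\ 10\ 01\ .$$

Becher and Carton \cite{BeC} isolated the combinatorial property of these
words. A concatenation of $b^m$ blocks $B(n)$ of length $m$, affine or not,
is a \emph{nested perfect necklace of order $m$} if the following holds for
$1\le i\le m$ and $0\le a<b^{m-i}$: in the cyclic word
$B(ab^i)\cdots B((a+1)b^i-1)$, every word of length $i$ has exactly one
occurrence starting in each residue class modulo~$m$. They showed that Levin's
upper bound holds for every concatenation of such necklaces of orders
$1,2,4,\dots$. Hofer and Larcher \cite{HL2} extended this bound, and gave
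for each prime $b=p$ a large family of affine nested perfect necklaces of
orders $m=p^d$. Their matrices have entries
\begin{equation}\label{HLmatrix}
\binom{i+j-\eta_j}{j}u_j,\qquad 0\le i,j<m\ ,
\end{equation}
where $\eta_0=0$, $\eta_{j+1}-\eta_j\in\{0,1\}$ and $u_j\in\F_p^*$. The
vector $z$ is arbitrary.

One would like to know whether some member of these families improves on
Levin's bound. Hofer and Larcher proved that this does not happen for one
particular number in each prime base, the one given by $z=0$, $\eta_j=0$ and
$u_j=1$; see \cite{HL1} for $p=2$ and \cite{HL2} for general~$p$. Their
proofs rest on identities for binomial coefficients modulo~$p$, and the
remaining parameters are left open in \cite{HL2}. Our first result settles
the question for all affine necklaces in all bases.

\begin{thm}\label{exact}
Suppose that the base $b$ expansion of $x$ is a concatenation of affine
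nested perfect necklaces of orders $m_1<m_2<\cdots$. Then
$$\limsup_{N\to\infty}\frac{ND_N(x)}{(\log N)^2}\ge c_b$$
for a constant $c_b>0$ depending only on $b$. This upper limit is finite if
the ratios $m_{d+1}/m_d$ are bounded.
\end{thm}

\begin{cor}\label{families}
The upper limit of $ND_N(x)/(\log N)^2$ is positive and finite for

(i) Levin's number in every base $b\ge2$;

(ii) every concatenation of binary nested perfect necklaces of orders
$1,2,4,\dots$;

(iii) every concatenation of necklaces of orders $p,p^2,p^3,\dots$ given by
(\ref{HLmatrix}), with $\eta$, $u$ and $z$ chosen freely for each order.
\end{cor}

Theorem \ref{exact} follows from a statement about a single finite word.
For $w=w_0\cdots w_{N-1}$ we put
$$\disc(w)=\max\Bigl|\,\#\{\nu_1\le\nu<\nu_2:
0.w_\nu\cdots w_{\nu+\ell-1}<\ga\}-\ga(\nu_2-\nu_1)\,\Bigr|\ ,$$
the maximum being taken over $\ell\ge1$, over the multiples $\ga\in[0,1]$ of
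$b^{-\ell}$, and over $0\le\nu_1\le\nu_2\le N-\ell+1$. Clearly
$\disc(v)\le\disc(w)$ for every factor $v$ of~$w$.

Let $T\ge0$ be an integer. We say that $M$ has \emph{quality $T$} if,
whenever $\ell+T\le m$, every submatrix formed by $\ell$ consecutive rows and
the first $\ell+T$ columns defines a surjection $A^{\ell+T}\to A^\ell$. This
is the usual rank condition for digital $(T,1)$-sequences, imposed from every
starting row.

\begin{thm}\label{matrix}
Put $s=4T+20$ and $r=32s^3b^{T+2}$. If $M$ is an invertible matrix over $A$ of
quality $T$ and of size $m\ge4r^2$, then
$$\disc(w(M,z))\ge\frac{m^2}{512\,s\,r^3}$$
for all $z\in A^m$.
\end{thm}

In particular $\disc(w(M,z))\ge m^{2-o(1)}$ as long as $T=o(\log m)$.
Nothing is assumed here about the factors which overlap two blocks.

Part of the argument does not need linearity. If $w$ is a concatenation of
blocks of length $m$ and $y\in A^m$, we denote by $w+y$ the word obtained by
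adding $y$ to every block. This operation preserves nested perfect necklaces
(cf.\ \cite{BeC,HL2}).

\begin{thm}\label{translate}
Put $s=20$ and $r=32s^3b^2$. For every nested perfect necklace $w$ of order
$m\ge4r^2$, affine or not, there exists $y\in A^m$ such that
$$\disc(w+y)\ge\frac{m^2}{512\,s\,r^3}\ .$$
\end{thm}

\begin{rem}
These results do not answer Korobov's question for arbitrary normal numbers.
Nor do they show that every non-affine nested perfect necklace, or every
nested semi-perfect necklace in the sense of \cite{HL2}, has discrepancy of
order $m^2$. We have not tried to optimize the constants.
\end{rem}

\begin{rem}
Testing the discrepancy at an index and an endpoint with specially arranged
digits, so that the errors at many scales have the same sign, is a known
device; it is used in \cite{HL1,HL2} and in Levin's lower bounds for
$(t,s)$-sequences \cite{L2}. It is also observed in \cite{HL1} that a long
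run of zeros produces a cluster of points, and hence the bound $\log N$. We
use instead a long periodic factor, whose cluster is counted once at each of
about $m$ scales, and we eliminate the rest of the block by comparing two
translates.
\end{rem}

Section 2 studies sequences of blocks, one of which has a long periodic
factor; no linearity is assumed there.

In Section 3 we find such sequences inside affine words, and deduce
Theorems \ref{matrix} and \ref{translate}.

Section 4 derives Theorem \ref{exact} and Corollary \ref{families}.

\section{Balanced sequences of blocks}

All intervals are intervals of integers. Throughout this section we fix
$T\ge0$ and $k\ge1$, and we put
$$h=2T+10,\qquad s=2h,\qquad r=32s^3b^{T+2},\qquad L=ks\ .$$
We note that
\begin{equation}\label{hlarge}
b^{h-T}\ge2^{T+10}\ge16s\ .
\end{equation}
A \emph{cell of level $i$}, where $0\le i\le L$, is an interval
$[ab^i,(a+1)b^i)$ contained in $[0,b^L)$. Let $m\ge L$. A sequence of blocks
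$$B(n)=B(n)_0\cdots B(n)_{m-1},\qquad 0\le n<b^L\ ,$$
is \emph{balanced} if, for every cell $C$ of level $i\ge T$ and every $j$
with $0\le j\le m-(i-T)$, each word of length $i-T$ is equal to
$B(n)_j\cdots B(n)_{j+i-T-1}$ for exactly $b^T$ indices $n\in C$.
Adding one and the same vector to all blocks preserves this property.

We fix a balanced sequence, together with an interval
$$W=[j_0,j_0+\om)\subset[L,m-L)\qquad\hbox{of length }\om\ge2rk\ .$$
In particular $\om\ge2L$. The set of all $j$ for which $[j,j+L)$ meets $W$
is the interval $J=(j_0-L,j_0+\om)$. It has at most $2\om$ elements, and
$[j,j+L)\subset[0,m)$ for $j\in J$.

Let $\sigma=\sigma_0\sigma_1\cdots$ be the infinite word of period $s$ which
starts with $h$ digits $0$ followed by $h$ digits $b-1$. We work with the
single endpoint
$$\ga=0.\sigma_0\sigma_1\cdots\sigma_{L-1}\ .$$
For $j\in J$ and $S\subset[0,b^L)$ we set
$$\xi_j(n)=0.B(n)_j\cdots B(n)_{j+L-1},\qquad
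\delta_j(S)=\#\{n\in S:\xi_j(n)<\ga\}-\ga|S|\ .$$
The function $\delta_j$ is additive on disjoint sets.

\subsection{The effect of a periodic factor}

\begin{lem}\label{cells}
Let $C$ be a cell, let $j\in J$ and let $0\le a<k$.

(i) We have $|\delta_j(C)|\le b^T$.

(ii) If $C$ has level $as+T$, then $\delta_j(C)\ge-b^{T-h}$.

(iii) If $C$ has level $as+h+T$, then
$$\delta_j(C)\le b^{T-h}-\#\{n\in C:\xi_j(n)=\ga\}\ .$$
\end{lem}

\begin{pf}
Assertion (i) is trivial for cells of level less than $T$. Suppose that $C$
has level $\ell+T$ with $\ell\ge0$. Let $\ga^-$ be the truncation of $\ga$
to $\ell$ digits and put $\ga^+=\ga^-+b^{-\ell}$, so that
$\ga^-\le\ga<\ga^+$. Since the sequence is balanced, exactly $\ga^\pm|C|$
indices $n\in C$ satisfy $\xi_j(n)<\ga^\pm$. Therefore
$$-(\ga-\ga^-)|C|\le\delta_j(C)\le
(\ga^+-\ga)|C|-\#\{n\in C:\xi_j(n)=\ga\}\ .$$
As $|C|=b^{\ell+T}$, this gives (i). If $\ell=as$, the first $\ell$ digits of
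$\ga$ are followed by $h$ zeros, whence $\ga-\ga^-\le b^{-\ell-h}$. If
$\ell=as+h$, they are followed by $h$ digits $b-1$, whence
$\ga^+-\ga\le b^{-\ell-h}$. This gives (ii) and (iii).
\end{pf}

Define $\tau=(\tau_0,\dots,\tau_{L-1})\in A^L$ by
$$\tau_i=\begin{cases}
b-1&\hbox{if }T\le(i\bmod s)<T+h\ ,\\
0&\hbox{otherwise.}\end{cases}$$
We call an index $t=\sum t_ib^i<b^L$ \emph{special} if $t_i\ne\tau_i$ for at
most $bL/r$ values of $i$, and if
$$B(t)_{j_0}\cdots B(t)_{j_0+\om-1}=\sigma_0\cdots\sigma_{\om-1}\ .$$

\begin{prop}\label{periodic}
If $t$ is special, then
$$\sum_{j\in J}\delta_j([0,t))\le-\frac{k\om}{8s}\ .$$
\end{prop}

\begin{pf}
We sort the integers $n<t$ according to the position $i$ of the most
significant digit in which they differ from $t$. Those with a given $i$ form
$t_i$ cells of level $i$. For $0\le a<k$, let $S_a$ be the set of those with
$as\le i<(a+1)s$. It is a disjoint union of at most $s(b-1)$ cells, so
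Lemma \ref{cells}(i) gives
\begin{equation}\label{crude}
\sum_{j\in J}\delta_j(S_a)\le2s(b-1)b^T\om
\le-\frac{\om}{4s}+2sb^{T+1}\om\ .
\end{equation}

Suppose that $t_i=\tau_i$ for all $i\in[as,(a+1)s)$. An integer whose most
significant difference from $t$ is at such a position $i$ is smaller than $t$
if $\tau_i=b-1$, and larger if $\tau_i=0$. Hence $S_a=C'\setminus C$, where
$C$ and $C'$ are the cells of levels $as+T$ and $as+h+T$ containing~$t$.
By Lemma \ref{cells}(ii) and (iii), we have $\delta_j(S_a)\le2b^{T-h}$ for all
$j\in J$, and $\delta_j(S_a)\le2b^{T-h}-1$ if $\xi_j(t)=\ga$.

By periodicity, $\xi_j(t)=\ga$ whenever $j\equiv j_0\pmod s$ and
$[j,j+L)\subset W$. There are at least $(\om-L)/s\ge\om/(2s)$ such~$j$.
Using (\ref{hlarge}) we obtain
\begin{equation}\label{fine}
\sum_{j\in J}\delta_j(S_a)\le4b^{T-h}\om-\frac{\om}{2s}
\le-\frac{\om}{4s}\ .
\end{equation}

Thus (\ref{fine}) holds for all but at most $bL/r=k/(32s^2b^{T+1})$ values
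of~$a$. Applying (\ref{crude}) to the remaining values, we find that the sum
over all $a$ is at most $-k\om/(4s)+k\om/(16s)\le-k\om/(8s)$.
\end{pf}

\subsection{Averaging over a group of translations}

Let $I$ be a finite interval and $Y$ a subgroup of $A^I$. For $q\in I$,
consider the subgroup
$$Y_q=\{y_q:\ y\in Y,\ y_{q'}=0\hbox{ for all }q'<q\}$$
of $A$. We call the position $q$ \emph{free} if $Y_q=A$.

\begin{lem}\label{free}
(i) At most $\log_2[A^I:Y]$ positions of $I$ are not free.

(ii) Every coset of $Y$ contains an element taking arbitrarily prescribed
values at the free positions.
\end{lem}

\begin{pf}
Filtering $Y$ by the number of initial zeros gives $|Y|=\prod_q|Y_q|$, and
$|Y_q|\le b/2$ if $q$ is not free. This proves (i). For (ii), we correct the
free positions in increasing order; the correction at $q$ can be made
without changing any earlier entry.
\end{pf}

We regard $A^W$ as the group of vectors in $A^m$ vanishing outside $W$. For
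$y\in A^W$, let $\delta_j^y$ be the function $\delta_j$ attached to the blocks
$B(n)+y$. We write $\E$ for the average over $y\in Y$.

\begin{prop}\label{average}
Let $Y$ be a subgroup of index at most $b^L$ in $A^W$. Then, for all $t<b^L$,
$$\Bigl|\,\E\sum_{j\in J}\delta^y_j([0,t))\,\Bigr|\le\frac{k\om}{16s}\ .$$
\end{prop}

\begin{pf}
We declare all positions outside $W$ to be non-free. By Lemma \ref{free}(i),
the interval $W'=(j_0-L,j_0+\om+L)$ contains at most $L\log_2b+2L\le2bL$
non-free positions.

Fix a cell $C$ of level $i<L$ and put $\ell_0=\max(i-T,0)$. For $j\in J$, let
$q(j)$ be the first non-free position which is at least $j+\ell_0$. It lies
in $W'$. Put $\ell=\min(L,q(j)-j)$, so that $\ell\ge\ell_0$.

We claim that for $(n,y)$ uniformly distributed in $C\times Y$, the factor
of $B(n)+y$ on $[j,j+\ell)$ is uniformly distributed in $A^\ell$. Its first
$\ell_0$ digits are uniformly distributed because the sequence is balanced.
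If $\ell_0\le\ell'<\ell$, the position $j+\ell'$ is free. By translating $y$
within $Y$, we can then add any element of $A$ to the digit at $j+\ell'$
without changing the earlier digits. So this digit is uniformly distributed
given the earlier ones, and the claim follows by induction.

If $\ell=L$, the claim gives $\E\,\delta^y_j(C)=0$. If $\ell<L$, it shows that
the probability of falling below $\ga$ differs from $\ga$ by at most
$b^{-\ell}$, so that $|\E\,\delta^y_j(C)|\le b^{i-\ell}$. Since
$i-\ell_0\le T$, we have in both cases
$$|\E\,\delta^y_j(C)|\le b^T\,b^{-(q(j)-j-\ell_0)}\ .$$
The indices $j$ with a given value of $q(j)$ contribute at most
$b^T\sum_{g\ge0}b^{-g}\le2b^T$. Hence
$$\sum_{j\in J}|\E\,\delta^y_j(C)|\le4b^{T+1}L\ .$$
The interval $[0,t)$ is a disjoint union of fewer than $bL$ cells of level
less than~$L$. The quantity to be estimated is thus at most
$$4b^{T+2}L^2=\frac{rk^2}{8s}\le\frac{k\om}{16s}\ ,$$
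because $\om\ge2rk$.
\end{pf}

\begin{cor}\label{twotranslates}
Suppose that there exists a special index. Put $v=B(0)\cdots B(b^L-1)$, and
let $Y$ be a subgroup of index at most $b^L$ in $A^W$. Then there exists
$y\in Y$ such that
$$\disc(v+y)\ge\frac{k\om}{32s}\ .$$
\end{cor}

\begin{pf}
Let $t$ be special. For $y\in Y$, write $v+y=v^y_0v^y_1\cdots$ and put
$$\Theta(y)=\#\{0\le\nu<mt:0.v^y_\nu\cdots v^y_{\nu+L-1}<\ga\}-\ga mt\ .$$
As $t<b^L$ and $L\le m$, all these digits belong to $v+y$, and
$|\Theta(y)|\le\disc(v+y)$.

Write $\nu=mn+j$ with $0\le j<m$. If $j\notin J$, none of
$\nu,\dots,\nu+L-1$ is congruent modulo $m$ to an element of $W$. This
remains true when these positions overlap two blocks, since
$W\subset[L,m-L)$. The contribution of such a $\nu$ does not depend on $y$.
Consequently
$$\Theta(y)-\Theta(0)=\sum_{j\in J}\delta^y_j([0,t))
-\sum_{j\in J}\delta_j([0,t))\ .$$
By Propositions \ref{periodic} and \ref{average}, the average of the right
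side over $Y$ is at least $k\om/(16s)$. Hence $|\Theta(y)|\ge k\om/(32s)$
for some $y\in Y$, possibly $y=0$.
\end{pf}

\section{Proofs of Theorems \ref{matrix} and \ref{translate}}

In both proofs we take
$$\om=\Bigl\lfloor\frac m{r+2}\Bigr\rfloor,\qquad
k=\Bigl\lfloor\frac\om{2r}\Bigr\rfloor,\qquad L=ks\ ,$$
with $T=0$ for Theorem \ref{translate}. From $m\ge4r^2$ we get
$\om\ge m/(2r)\ge2r$. Hence $k\ge1$ and $k\ge\om/(4r)$, and so
\begin{equation}\label{final}
\frac{k\om}{32s}\ge\frac{\om^2}{128\,s\,r}\ge\frac{m^2}{512\,s\,r^3}\ .
\end{equation}
Moreover $\om\ge2rk\ge L$. The $r$ disjoint intervals
$$W_a=[a\om,(a+1)\om),\qquad1\le a\le r\ ,$$
therefore lie in $[L,m-L)$, and each of them can serve as the interval $W$ of
Section~2.

\medskip

\begin{pf}[ of Theorem \ref{matrix}]
Let $\pi:A^m\to A^L$ send $y$ to the first $L$ coordinates of $M^{-1}y$. It
is a surjective homomorphism, and $\pi(B(n)-z)$ consists of the $L$ least
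significant digits of~$n$. We first select an interval $W_a$ on which a block
says little about these digits.

Let $K_a\subset A^L$ be the image under $\pi$ of the group of vectors
vanishing on $W_a$. Then $A^L=K_a+\pi(A^{W_a})$, while
$\pi(A^{W_a})\subset K_{a'}$ for $a'\ne a$. It follows that the natural map
$$A^L\longrightarrow\prod_{a=1}^rA^L/K_a$$
is surjective. Thus $[A^L:K_a]\le b^{L/r}$ for some $a$. We fix such an $a$
and put $W=W_a$ and $K=K_a$.

As $\beta$ runs through the vectors of $A^m$ which coincide on $W$ with
$\sigma_0\cdots\sigma_{\om-1}$, the vector $\pi(\beta-z)$ runs through a coset
of $K$. By Lemma \ref{free} we can choose $\beta$ so that $\pi(\beta-z)$
differs from $\tau$ in at most $(L/r)\log_2b\le bL/r$ places. Since $M$ is
invertible, $\beta$ is one of the blocks, say $\beta=B(gb^L+t)$ with
$0\le t<b^L$. The digits of $t$ are the coordinates of $\pi(\beta-z)$.

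Consider the sequence of blocks $B(gb^L+n)$, $0\le n<b^L$. When $n$ runs
through a cell of level $i\ge T$, its first $i$ digits run through $A^i$ and
its other digits stay fixed. As $M$ has quality $T$, any $i-T$ consecutive
digits of the block form a surjective affine function of these $i$ digits,
and all fibres have $b^T$ elements. So the sequence is balanced, and $t$ is a
special index for it. Let $v$ be its concatenation.

The subgroup $Y=A^W\cap\ker\pi$ has index at most $b^L$ in $A^W$. For
$y\in Y$, the first $L$ coordinates of $M^{-1}y$ vanish. There is therefore
an integer $g'$ with $0\le g'<b^{m-L}$ such that
$$B(gb^L+n)+y=B(g'b^L+n)\qquad\hbox{for all }0\le n<b^L\ .$$
In other words, every word $v+y$ with $y\in Y$ is a factor of $w(M,z)$. The
theorem now follows from Corollary \ref{twotranslates} and (\ref{final}).
\end{pf}

\begin{pf}[ of Theorem \ref{translate}]
Let $v=B(0)\cdots B(b^L-1)$ be the beginning of $w$. If $j+i\le m$, an
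occurrence of a word of length $i$ at a position congruent to $j$ modulo $m$
lies within one block. The definition of nested perfect necklaces thus shows
that these blocks form a balanced sequence with $T=0$.

Take $W=W_1$ and $t=\sum\tau_ib^i$, and choose $y'\in A^m$ such that
$B(t)+y'$ coincides on $W$ with $\sigma_0\cdots\sigma_{\om-1}$. Then $t$ is
special for the blocks $B(n)+y'$. Corollary \ref{twotranslates} with $Y=A^W$
provides a vector $y''$ with $\disc(v+y'+y'')\ge k\om/(32s)$. This word is a
prefix of $w+y'+y''$, and we conclude by (\ref{final}).
\end{pf}

\section{Proofs for normal numbers}

\begin{pf}[ of Theorem \ref{exact}]
Let $w(M,z)$ be a nested perfect necklace of order~$m$. Apply the definition
to the first $b^i$ blocks and to a residue $j$ with $j+i\le m$. It says that
the submatrix of $M$ with rows $j,\dots,j+i-1$ and columns $0,\dots,i-1$
defines a bijection of $A^i$. Hence $M$ has quality $0$, and the case $i=m$
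shows that $M$ is invertible. By Theorem \ref{matrix} there is a constant
$c>0$, depending only on $b$, such that the $d$-th necklace $w_d$ in the
expansion of $x$ satisfies $\disc(w_d)\ge cm_d^2$ for all large $d$.

This necklace ends after
$$N_d=\sum_{i\le d}m_ib^{m_i}\le2m_db^{m_d}\le b^{2m_d}$$
digits of $x$. The expansion of $x$ contains infinitely many zeros. So if
$\ga$ is a multiple of $b^{-\ell}$, we have $\{b^\nu x\}<\ga$ exactly when the
truncation of $\{b^\nu x\}$ to $\ell$ digits is less than $\ga$. Each of the
quantities in the definition of $\disc(w_d)$ is therefore a difference of two
numbers of the form
$$\#\{0\le\nu<N:\{b^\nu x\}<\ga\}-\ga N,\qquad N\le N_d\ .$$
Thus some $N\le N_d$ satisfies
$$ND_N(x)\ge\frac c2\,m_d^2\ge\frac{c}{8(\log b)^2}(\log N)^2\ .$$
These integers $N$ tend to infinity with $d$, because $ND_N(x)\le N$. This
proves the lower bound.

The upper bound is known. By \cite[Theorem 1]{HL2}, every concatenation of
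nested perfect necklaces of orders $m_1,m_2,\dots$ satisfies
$$ND_N(x)\le\sum_{i<d}m_i+\sum_{i\le d}m_i+\frac32(b-1)m_d^2
\qquad\hbox{for }N_{d-1}\le N<N_d\ .$$
The right side is $O(m_d^2)$ since the orders increase, and
$\log N\ge m_{d-1}\log b$. If the ratios $m_d/m_{d-1}$ are bounded, we obtain
$ND_N(x)=O((\log N)^2)$.
\end{pf}

\begin{pf}[ of Corollary \ref{families}]
In each case the orders form a geometric progression, so it suffices to know
that the words are affine nested perfect necklaces.

In case (i) they are affine by definition, and they are nested perfect
necklaces by \cite[Theorem 1]{BeC}. The lower bound uses only the
following fact: in the Pascal matrix reduced modulo $2$ to entries $0$ and
$1$, every submatrix formed by $\ell$ consecutive rows and the first $\ell$
columns has determinant $\pm1$ over $\Z$. This was stated in \cite{L1}. It
is proved by Bacher and Chapman \cite{BaC} for the leading principal minors,
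and by Mereb \cite{M} in general.

In case (ii), every binary nested perfect necklace whose order is a power of
$2$ is affine, by \cite[Theorem 2]{BeC}.

In case (iii) the words are affine by definition, and they are nested perfect
necklaces by \cite[Proposition 1]{HL2}.
\end{pf}

\end{document}
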